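\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Bishop's inequality on graphs]{Bishop's Inequality and Its Rigidity on Graphs with Nonnegative Coarse Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balls in a graph of degree at most $2k$ with nonnegative Lin--Lu--Yau curvature were recently shown to contain $O(r^k)$ vertices. We determine the optimal leading constant and the case of equality. The asymptotic volume ratio of such a graph relative to the lattice $\ZZ^k$ is at most $1$, and it is at most $1-2^{-k}$ unless the graph is $\ZZ^k$. No regularity, symmetry or condition on short cycles is assumed. The main step shows that a graph growing faster than $r^{k-1}$ contains arbitrarily large lattice cubes adapted to its Busemann functions.
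\end{abstract}

\maketitle

\section{Introduction}

Volume comparison is among the first consequences of a lower Ricci curvature bound. If $M$ is a complete Riemannian $n$-manifold with nonnegative Ricci curvature, then the theorems of Bishop and Gromov give the following (see \cite{Pet}).
\begin{enumerate}
\item (Growth exponent): Balls of radius $r$ have volume $O(r^n)$.
\item (Sharp constant): The asymptotic volume ratio of $M$ relative to $\RR^n$ is at most $1$.
\item (Rigidity): This ratio equals $1$ only if $M$ is isometric to $\RR^n$.
\end{enumerate}

Ollivier \cite{Oll09} defined a coarse Ricci curvature for Markov chains by optimal transport, and Lin, Lu and Yau \cite{LLY} introduced its limiting version on graphs. Ollivier asked for an analogue of the Bishop--Gromov theorem in this setting \cite[Problem L]{Oll10}. Benson, Ralli and Tetali \cite{BRT} obtained exponential volume bounds and conjectured a comparison of regular graphs with the lattice.

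Progress on graphs of bounded degree is recent. Salez \cite{Sal} proved that nonnegatively curved graphs do not form expanders. Brena, Hutchcroft and M\"unch \cite{BHM} proved polynomial growth for transitive graphs, and Zhou \cite{Zhou} proved subexponential growth in general. Polynomial growth in general is due to Bai, Cheng and Hua \cite{BCH}, with another proof by Ding, Liu and Zhou \cite{DLZ}. For maximum degree $D$, the optimal exponent $\lfloor D/2\rfloor$ was obtained in \cite{BCH} for bipartite graphs and by Zhao \cite{Zhao} for all graphs. Bai and Cheng \cite{BC} proved volume doubling when there are only finitely many triangles. Thus the analogue of (1) is known, and the model space in degree $2k$ is $\ZZ^k$. The constant in \cite{Zhao} is far larger than that of $\ZZ^k$.

In this paper we prove the analogues of (2) and (3). A ball of radius $r$ in $\ZZ^k$ has $2^kr^k/k!+O(r^{k-1})$ vertices. We therefore define the asymptotic volume ratio of a connected graph $G$ by
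\[
\theta_k(G):=\limsup_{r\to\infty}\frac{k!\,|B(o,r)|}{(2r)^k},
\]
which does not depend on the vertex $o$.

\begin{thm}[Bishop's inequality and rigidity]\label{thm:main}
Let $G$ be a connected simple graph of maximum degree at most $2k$ with nonnegative Lin--Lu--Yau curvature. Then either $G$ is isomorphic to $\ZZ^k$, or
\[
|B(o,r)|\le \frac{2^k-1}{k!}\,r^k+O(r^{k-1})\qquad(r\to\infty)
\]
for every vertex $o$. In particular $\theta_k(G)\le1$, and $\theta_k(G)>1-2^{-k}$ holds only for $G=\ZZ^k$.
\end{thm}

The implied constant may depend on $G$ and $o$. The inequality is necessarily asymptotic, since small balls can be larger than in the lattice (Example \ref{ex:petersen}). The gap below $1$ is optimal for $k=1,2$ (Example \ref{ex:cone}). There is no such gap for manifolds with nonnegative Ricci curvature.

We start from the ordered geodesic trees of \cite{BCH} and the partition of \cite{Zhao}. They divide $G$ into finitely many pieces, each with at most $r^k/k!+O(r^{k-1})$ vertices in $B(o,r)$. The problem is to show that at most $2^k$ pieces contribute to the leading order. To each contributing piece we attach a subharmonic Busemann function. Our main technical result, Theorem \ref{thm:box}, says that every sufficiently large ball on which this function is harmonic contains a cube of $\ZZ^k$ on which the function is the sum of the coordinates. We can then inspect all the Busemann functions on a single cube, where their gradients are distinct elements of $\{\pm1\}^k$. If every element occurs, they provide global coordinates.

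Besides the tree method, we use two ideas from earlier work: the propagation of extremal Lipschitz slopes along optimal couplings, as in Jost, M\"unch and Rose \cite{JMR}, and the comparison of parent and child counts across spheres, as in \cite{BC,Zhao}. We include proofs of the versions that we need.

The paper proceeds as follows. Section \ref{sec:pre} collects the comparison principle and the tree estimates. In Section \ref{sec:bus} we construct the Busemann functions and state Theorem \ref{thm:box}. We prove the volume inequality in Section \ref{sec:bishop} and the rigidity in Section \ref{sec:rigid}. Section \ref{sec:ex} gives examples. In Section \ref{sec:box} we prove Theorem \ref{thm:box} by induction on the dimension.

\section{Preliminaries}\label{sec:pre}

\subsection{Graphs and coarse Ricci curvature}

Let $G=(V,E)$ be a connected simple graph with distance $d$. We write $N(x)$ for the set of neighbors of $x$, $d_x:=|N(x)|$ for its degree, and $B(x,r)$, $S(x,r)$ for closed balls and spheres. For $L\subset V$, balls and spheres in the induced subgraph on $L$ are denoted by $B_L(x,r)$, $S_L(x,r)$. The set of edges with exactly one endpoint in $L$ is $\partial L$. Put
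\[
P(x,A):=\frac{|N(x)\cap A|}{d_x},\qquad
\Delta f(x):=\frac1{d_x}\sum_{z\in N(x)}(f(z)-f(x)),
\]
and $m_x:=\frac12(\delta_x+P(x,\cdot))$. By \cite{BCLMP}, the Lin--Lu--Yau curvature is nonnegative if and only if the $L^1$-Wasserstein distance satisfies
\begin{equation}\label{eq:curv}
W_1(m_x,m_y)\le1\qquad\text{for all }x\sim y.
\end{equation}
Theorem \ref{thm:main} is clear for finite graphs and for $k=1$. From now on, except in Section \ref{sec:ex}, we assume that $k\ge2$, that $G$ is infinite with $d_x\le2k$, and that \eqref{eq:curv} holds.

The quantities $P(x,A)$ take finitely many values. A nonzero value is at least $1/(2k)$, with equality only if $d_x=2k$ and $|N(x)\cap A|=1$. The following comparison principle is standard (see \cite{MW}).

\begin{lem}\label{lem:comp}
Let $f$ be $1$-Lipschitz, $x\sim y$ and $f(y)=f(x)+1$. Then $\Delta f(y)\le\Delta f(x)$. If equality holds, then every optimal coupling of $m_x$ and $m_y$ is supported on pairs $(z,z')$ with $f(z')-f(z)=d(z,z')$.
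\end{lem}

\begin{proof}
For an optimal coupling $\xi$ we have
\[
1+\frac{\Delta f(y)-\Delta f(x)}2=\sum_{z,z'}\xi(z,z')(f(z')-f(z))\le\sum_{z,z'}\xi(z,z')d(z,z')\le1.\qedhere
\]
\end{proof}

\subsection{Height functions}

A \emph{height function} is a $1$-Lipschitz function $g\colon V\to\ZZ$. We write $x\to y$ if $x\sim y$ and $g(y)=g(x)+1$. In this case $x$ is a \emph{parent} of $y$, and $y$ is a \emph{child} of $x$. We write $x\preceq y$ if there is an ascending path from $x$ to $y$, that is, if $g(y)-g(x)=d(x,y)$. Up-sets, down-sets and monotone functions refer to this partial order.

A set $X$ is \emph{convex} if $x\preceq z\preceq y$ and $x,y\in X$ imply $z\in X$. It is \emph{directed} if any two of its elements have a common upper bound in $X$. The sets
\[
X^p:=\{y\in X\;;\;y\succeq p\}\qquad(p\in X)
\]
are the \emph{cones} of $X$. A monotone function with finitely many values on a directed set is constant on some cone.

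If $U$ is an up-set of $V$, then $g-\mathbf 1_U$ is $1$-Lipschitz. Hence Lemma \ref{lem:comp} shows that
\begin{equation}\label{eq:lower}
\Delta g-P(\cdot,U)\ \text{ is nonincreasing on }V\setminus U.
\end{equation}

Fix $o\in V$. We call $X\subset V$ \emph{$j$-small} if $|X\cap B(o,r)|=O(r^{j-1})$, and \emph{$j$-large} otherwise. On a finite union of cones $g-d(o,\cdot)$ is bounded, so there we may replace $B(o,r)$ by $\{g\le r\}$.

\subsection{Ordered geodesic trees}

We recall the construction of \cite{BCH,Zhao}. Let $C$ be a convex set with a least element $v$, and choose an auxiliary total order on $C$. For $y\in C$ let $\gamma_y$ be the lexicographically first ascending path from $v$ to $y$. Initial segments of first paths are first paths, so these paths form a spanning tree of $C$.

The \emph{rank} of a tree edge $x\to y$ is the number of tree children of $x$ that precede $y$. Let $q_y$ be the sum of the ranks along $\gamma_y$. Let $E_y$ be the set of $z\in C$ such that neither of $\gamma_z,\gamma_y$ extends the other and $\gamma_z$ precedes $\gamma_y$. Put $n_y:=|N(y)\cap E_y|$.

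Charge to $y$ its $n_y$ edges into $E_y$ and, if $y\ne v$, the edge to its tree parent. By the definition of $E_y$,
\begin{equation}\label{eq:charge}
\text{no edge is charged twice.}
\end{equation}

\begin{lem}\label{lem:tree}
The following hold.
\begin{enumerate}
\item At most $\binom{n+i}{i}$ vertices $y$ of depth $n$ have $q_y\le i$.
\item Let $\varphi\colon C\to\RR$ be such that $\varphi-P(\cdot,U)$ is nonincreasing on $C\setminus U$ for every up-set $U$ of $C$. Then
\[
\frac{n_y}{d_y}\ge\frac{q_y}{2k}+\varphi(y)-\varphi(v)\qquad(y\in C).
\]
\item Given $p\in C$, the auxiliary order can be chosen so that $\{y\in C\setminus C^p\;;\;q_y\le k-1\}$ is $k$-small.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A vertex is determined by its sequence of ranks.

(2) The set $E_y$ is an up-set of $C$. Indeed, let $z\in E_y$ and $z\to z'\in C$. Then $\gamma_{z'}$ is no later than $\gamma_z$ followed by $z'$, so $z'\in E_y$. If $x\to y$ is a tree edge of rank $i$, then $x,y\notin E_y$, $E_x\subset E_y$, and $E_y\setminus E_x$ contains $i$ children of $x$. Therefore
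\[
\varphi(y)-P(y,E_y)\le\varphi(x)-P(x,E_y)\le\varphi(x)-P(x,E_x)-\frac i{2k}.
\]
Now sum along $\gamma_y$.

(3) Choose an ascending path from $v$ to $p$, of length $l$, and put its vertices first. A vertex outside this path and outside $C^p$ has a positive rank in one of its first $l$ steps. At depth $n$, at most $l\binom{n+k-2}{k-2}$ such vertices have $q_y\le k-1$.
\end{proof}

Taking $g=d(x,\cdot)$, $C=V$ and $\varphi=\Delta g$, we get $q_y\le6k$, and hence
\begin{equation}\label{eq:poly}
|B(x,r)|\le(r+1)^{6k+1}\qquad(x\in V).
\end{equation}

\begin{lem}\label{lem:hole}
For every integer $R\ge1$ there is an integer $R^*=R^*(R,k)$ with the following property. Let $x\in L\subset V$ and $X\subset L$ satisfy
\[
|X\cap B_L(x,r)|\le2k|S_L(x,r)|\qquad(0\le r<R^*).
\]
Then $B_L(x,R^*)$ contains a ball $B_L(x',R)$ disjoint from $X$.
\end{lem}

\begin{proof}
Otherwise, for $R\le r<R^*$,
\[
|B_L(x,r-R)|\le(2k+1)^R|X\cap B_L(x,r)|\le2k(2k+1)^R|S_L(x,r)|.
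\]
Thus $|B_L(x,r)|\ge(1+c)|B_L(x,r-R)|$ with $c=c(R,k)>0$. This contradicts \eqref{eq:poly} if $R^*$ is large.
\end{proof}

The next lemma adapts the edge count of \cite{Zhao} to a convex subset.

\begin{lem}\label{lem:degree}
Let $C$ be a convex set with a least element $v$. Assume that $P(\cdot,U)$ is nondecreasing on $C\setminus U$ for every up-set $U$ of $C$. If $j\ge1$ and $C$ is $j$-large, then $P(y,C)\ge j/k$ for some $y\in C$.
\end{lem}

\begin{proof}
Suppose not. Then $P(\cdot,C)\le j/k-c$ on $C$ for some $c>0$. For $r\ge2$ put $s:=1-1/r$, $w_y:=s^{g(y)-g(v)}$ and $W:=\sum_{y\in C}w_y$. This sum is finite by \eqref{eq:poly}. The weight of an endpoint of an edge is at most $s^{-1}$ times the mean weight of the two endpoints. So \eqref{eq:charge} gives
\[
\sum_{y\in C}w_y(n_y+1)\le1+\frac1{2s}\sum_{y\in C}w_yd_yP(y,C).
\]
By Lemma \ref{lem:tree} (2) with $\varphi=0$, we have $n_y+1\ge d_y(q_y+1)/(2k)$. Hence
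\[
\sum_{y\in C}w_yd_y\Big(\frac{q_y+1}{k}-P(y,C)\Big)\le2+O(W/r).
\]
The bracket is at least $c$ when $q_y\ge j-1$, and it is always at least $-1$. By Lemma \ref{lem:tree} (1), the vertices with $q_y\le j-2$ have total weight at most $(1-s)^{-(j-1)}=r^{j-1}$. It follows that $W=O(r^{j-1})$. Since $w_y\ge1/4$ up to depth $r$, the set $C$ is $j$-small, a contradiction.
\end{proof}

\section{Busemann functions of the large pieces}\label{sec:bus}

\subsection{Partition into pieces}

In this subsection the height function is $h:=d(o,\cdot)$. The partition below and the estimate \eqref{eq:rank} are due to Zhao \cite[Section 3 and Appendix A]{Zhao}.

\begin{lem}\label{lem:pieces}
There is a finite partition of $V$ into pieces of the form $Q=F^v$, with $F$ a down-set of $V$, such that each piece satisfies
\[
|Q\cap B(o,r)|\le\frac{r^k}{k!}+O(r^{k-1}),
\]
and $Q\setminus Q^p$ is $k$-small for every $p\in Q$.
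\end{lem}

\begin{proof}
Let $F$ be a nonempty down-set, so that $o\in F$. Suppose that each vertex of $F\cap B(o,r)$ has more children in $F$ than parents. Summing the differences, we find at least $|F\cap B(o,r)|$ edges entering $F\cap S(o,r+1)$ from below. If this holds for all $r\le r_0$, then $|F\cap B(o,r_0)|\ge(1+\frac1{2k})^{r_0}$. By \eqref{eq:poly} this fails for some $r_0=r_0(k)$. So some $v\in F\cap B(o,r_0)$ has at most as many children in $F$ as parents, and then
\[
\Delta h(v)-P(v,V\setminus F)\le0.
\]
Starting from $F=V$, choose such a vertex $v$, remove the piece $F^v$ from $F$, and repeat. Each step removes a vertex of $B(o,r_0)$, so we obtain a partition into a finite number $M$ of pieces.

Choose any auxiliary orders on the pieces. For $y$ in the piece $F^v$ put $n'_y:=n_y+|N(y)\setminus F|$. By \eqref{eq:lower} and Lemma \ref{lem:tree} (2) with $\varphi=\Delta h-P(\cdot,V\setminus F)$,
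\[
n'_y\ge d_y\Delta h(y)+\frac{d_yq_y}{2k}.
\]
An edge between different pieces is counted only at its endpoint in the later piece. Together with \eqref{eq:charge}, this gives, for $B=B(o,r)$,
\[
\sum_{y\in B}(n'_y+1)\le M+\frac12\sum_{y\in B}d_y+|\partial B|.
\]
Since $\sum_{y\in B}d_y\Delta h(y)=|\partial B|$ and $1\ge d_y/(2k)$, we obtain
\begin{equation}\label{eq:rank}
\sum_{y\in B}d_y(q_y-k+1)\le2kM.
\end{equation}
The set $\{q\le k-2\}$ is $k$-small by Lemma \ref{lem:tree} (1), and hence so is $\{q\ge k\}$. This holds for all auxiliary orders. The two assertions now follow from parts (1) and (3) of Lemma \ref{lem:tree}.
\end{proof}

In particular $|B(o,r)|=O(r^k)$. So every interval $[r,2r]$, $r\ge1$, contains a radius $r'$ with $|S(o,r')|=O(r'^{\,k-1})$. We fix such radii and call them \emph{thin}. To prove that a set is $k$-small, it suffices to consider thin radii.

\subsection{Busemann functions and lattice boxes}

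\begin{lem}\label{lem:bus}
Let $Q$ be a $k$-large piece. There are a height function $g$ and a set $A\subset Q$ with the following properties, stated for the order of $g$.
\begin{enumerate}
\item $V$ is directed and $\Delta g\ge0$ on $V$.
\item $A$ is a $k$-large cone of $V$, $\Delta g=0$ on $A$, and $A\setminus A^p$ is $k$-small for every $p\in A$.
\item For every $p\in A$ there is $p'\in A^p$ such that $N(y)\subset A^p$ for all $y\in A^{p'}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first use the order of $h$. Write $Q=F^v$. Any two cones of $Q$ intersect, because their complements in $Q$ are $k$-small. Thus $Q$ is directed. By \eqref{eq:lower}, the functions $\Delta h$ and $\Delta h-P(\cdot,V\setminus F)$ are both constant on some cone $C=Q^{p_0}$. By \eqref{eq:lower} again, every cone $C^p$ satisfies the hypothesis of Lemma \ref{lem:degree}. Hence it contains a vertex $p'$ with $P(p',C^p)=1$.

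It follows that the constant value of $P(\cdot,V\setminus F)$ on $C$ is $0$, so $C$ is an up-set of $V$. By the equality case of Lemma \ref{lem:comp}, the function $P(\cdot,V\setminus C^p)$ is nonincreasing on $C^p$. Hence
\begin{equation}\label{eq:inner}
N(y)\subset C^p\qquad(y\in C^{p'}).
\end{equation}
In particular, the vertices of $C$ with a neighbor outside $C$ form a $k$-small set. At thin radii,
\[
\Big|\sum_{y\in C\cap B(o,r)}d_y\Delta h(y)\Big|\le|\partial(C\cap B(o,r))|=O(r^{k-1}).
\]
As $C$ is $k$-large, the constant value of $\Delta h$ on $C$ is $0$.

Choose a sequence $p_1\preceq p_2\preceq\cdots$ in $C$ that eventually lies above each vertex of $C$, and put
\[
g(y):=\lim_{n\to\infty}\big(h(p_n)-d(y,p_n)\big).
\]
The terms are integers, nondecreasing in $n$ and at most $h(y)$. So they are eventually constant. Thus $g$ is a height function, $g=h$ on $C$, and in the order of $g$ each vertex lies below $p_n$ for large $n$.

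Let $A:=C^{p_0'}$, where $p_0'$ is given by \eqref{eq:inner} for $p=p_0$. Since $g=h$ on $A$ and on its neighbors, vertices of $A$ have the same cones in both orders, and (2), (3) follow. Finally, for $y\in V$ and large $n$, Lemma \ref{lem:comp} gives $\Delta g(y)\ge\Delta g(p_n)=0$.
\end{proof}

A \emph{$j$-box of side $R$} for a height function is an injective map $\psi\colon\{0,\dots,R\}^j\to V$ such that $\psi(u)\to\psi(u+e_i)$ whenever both sides are defined. Here $e_1,\dots,e_j$ are the standard basis vectors.

\begin{thm}[Existence of lattice boxes]\label{thm:box}
For every $R$ there is $R'=R'(R,k)$ such that the following holds for each function $g$ of Lemma \ref{lem:bus}. If $\Delta g=0$ on $B(x,R')$, then $B(x,R')$ contains a $k$-box of side $R$ for $g$.
\end{thm}

The proof is given in Section \ref{sec:box}. It does not use Sections \ref{sec:bishop}--\ref{sec:ex}.

\section{Bishop's inequality}\label{sec:bishop}

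Let $Q_1,\dots,Q_T$ be the $k$-large pieces, and let $g_i$, $A_i$ be given by Lemma \ref{lem:bus}. By Lemma \ref{lem:pieces},
\begin{equation}\label{eq:T}
|B(o,r)|\le\frac{T}{k!}\,r^k+O(r^{k-1}).
\end{equation}
We may assume $T\ge1$.

Put $\Lambda_R:=\{-R,\dots,R\}^k$. A \emph{chart of radius $R$} is an injective map $\psi\colon\Lambda_R\to V$ that sends adjacent points to adjacent vertices. Since degrees are at most $2k$, the neighbors of $\psi(t)$ for $t\in\Lambda_{R-1}$ are exactly the vertices $\psi(t\pm e_i)$.

There are charts of every radius. Indeed, the numbers $d_y\Delta g_1(y)$ are nonnegative integers, and their sum over $B(o,r)$ is at most $2k|S(o,r)|$. By Lemma \ref{lem:hole}, the function $g_1$ is harmonic on arbitrarily large balls, and Theorem \ref{thm:box} applies.

The same summation in a chart of radius greater than $n$ gives
\begin{equation}\label{eq:sparse}
|\{t\in\Lambda_n\;;\;\Delta g_i(\psi(t))\ne0\}|\le2k(2n+1)^{k-1}.
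\end{equation}

\begin{lem}\label{lem:signs}
There is $R_0$ with the following property. Suppose that $g_1,\dots,g_T$ are harmonic on the image of a chart $\psi$ of radius $R_0$. Then the functions $g_i\circ\psi$ are affine on $\Lambda_1$, and their gradients are pairwise distinct elements of $\{\pm1\}^k$.
\end{lem}

\begin{proof}
Put $\rho:=R'(1,k)+k+2$. Lipschitz harmonic functions on $\ZZ^k$ are affine. By compactness there is $R_0>\rho$ such that every integer-valued $1$-Lipschitz function on $\Lambda_{R_0}$ that is harmonic on $\Lambda_{R_0-1}$ is affine on $\Lambda_\rho$. Thus $g_i\circ\psi$ has a gradient in $\{-1,0,1\}^k$ on $\Lambda_\rho$. By Theorem \ref{thm:box}, some vertex of $\psi(\Lambda_{\rho-1})$ has $k$ children for $g_i$. Hence the gradient has no zero entry.

Suppose that $g_1$ and $g_2$ have the same gradient $\eps$. Put $x:=\psi(0)$, $v:=\psi(\eps)$ and $f:=d(x,\cdot)$. Let $K$ be the cone $V^v$ in the order of $f$. Since $f(\psi(t))=|t|_1$ for $|t|_1\le k+1$, we have $\Delta f(v)=0$.

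Let $i\in\{1,2\}$, and use the order of $g_i$. We have $x\preceq v$. Choose $p_i\in A_i$ with $v\preceq p_i$. Let $p_i'$ be given by Lemma \ref{lem:bus} (3), and put $A_i':=A_i^{p_i'}$. Then $f=g_i-g_i(x)$ at $v$, on $A_i'$ and on the neighbors of $A_i'$. Consequently $A_i'$ is a cone of $K$ in the order of $f$, and $\Delta f=0$ on $A_i'$.

Order $K$ as in Lemma \ref{lem:tree} (3) with $p=p_1'$. Since $A_2'$ is disjoint from $A_1'$, the set $A_2'\cap\{q\le k-1\}$ is $k$-small. On the other hand, Lemma \ref{lem:tree} (2) with $\varphi=\Delta f$ gives $n_y\ge d_yq_y/(2k)$ on $A_2'$. Let $X:=A_2'\cap B(o,r)$ with $r$ thin. By Lemma \ref{lem:bus} (2), (3), we have $|\partial X|=O(r^{k-1})$. So \eqref{eq:charge} yields
\[
\sum_{y\in X}\frac{d_y(q_y+1)}{2k}\le\sum_{y\in X}(n_y+1)\le\frac12\sum_{y\in X}d_y+O(r^{k-1}).
\]
That is, $\sum_{y\in X}d_y(q_y-k+1)\le O(r^{k-1})$. Thus $A_2'\cap\{q\ge k\}$ is $k$-small as well. This is impossible, because $A_2'$ is $k$-large.
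\end{proof}

\begin{cor}\label{cor:T}
We have $T\le2^k$.
\end{cor}

\begin{proof}
By \eqref{eq:sparse}, a sufficiently large chart contains a chart of radius $R_0$ on which all the $g_i$ are harmonic.
\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section we assume $T=2^k$. We first remove the harmonicity assumption from Lemma \ref{lem:signs}.

\begin{lem}\label{lem:affine}
For every $R\ge1$ there is $\bar R\ge R$ such that, for every chart $\psi$ of radius $\bar R$, the functions $g_i\circ\psi$ are affine on $\Lambda_R$ and their gradients enumerate $\{\pm1\}^k$.
\end{lem}

\begin{proof}
Suppose that this fails for a sequence of charts $\psi$ with radii tending to infinity. Along a subsequence, the functions $g_i\circ\psi-g_i(\psi(0))$ stabilize on finite sets. Their limits $u_i\colon\ZZ^k\to\ZZ$ are $1$-Lipschitz and subharmonic. Put $u:=\sum_iu_i$.

If all the $u_i$ are harmonic on $t+\Lambda_{R_0}$, then $u$ is constant on $t+\Lambda_1$ by Lemma \ref{lem:signs}, because the elements of $\{\pm1\}^k$ sum to zero. By \eqref{eq:sparse}, the total variation of $u$ over the edges of $\Lambda_n$ is therefore $O(n^{k-1})$.

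Suppose that $u$ is not constant. By subharmonicity, a point with a lower neighbor also has a higher neighbor. Hence there is an infinite path $t_0,t_1,\dots$ with $u(t_n)-u(t_0)\ge n$. Since $u$ is Lipschitz, there is $c>0$ such that $u$ increases by at least $n/2$ along each translate of $t_0,\dots,t_n$ by a vector of length at most $cn$. Each edge lies on at most $n$ of these translates. So the total variation of $u$ on $\Lambda_{O(n)}$ is at least a positive multiple of $n^k$, a contradiction.

Thus $u$ is constant. Every $u_i$ is then harmonic, hence affine, and Lemma \ref{lem:signs} identifies the gradients. This contradicts the choice of the charts.
\end{proof}

Fix a chart of large radius and relabel the functions $g_i$ as $g_\eps$, $\eps\in\{\pm1\}^k$, according to their gradients at its center. We call a vertex $x$ \emph{$R$-standard} if there is a chart $\psi$ of radius $R$ with $\psi(0)=x$ and
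\[
g_\eps(\psi(t))=g_\eps(x)+\eps\cdot t\qquad(t\in\Lambda_R,\ \eps\in\{\pm1\}^k).
\]
The neighbors of such a vertex are distinguished by the increments of the $g_\eps$. We denote them by $x\pm e_i$.

\begin{lem}\label{lem:tube}
Let $R\ge1$ and let $x$ be $(\bar R+1)$-standard. Then the walk from $x$ that repeatedly steps in a fixed direction $\pm e_i$ can be continued forever, and all its vertices are $R$-standard.
\end{lem}

\begin{proof}
By symmetry we consider the direction $e_1$. Put $\mathcal E:=\{\eps\;;\;\eps_1=1\}$. Call $y$ \emph{regular} if it has $2k$ neighbors that can be labeled $y\pm e_j$ so that
\[
g_\eps(y\pm e_j)-g_\eps(y)=\pm\eps_j\qquad(\eps\in\mathcal E).
\]
We claim that if $y$ is regular, then so is $y':=y+e_1$, and that $y\pm e_j$ is adjacent to $y'\pm e_j$ for $j\ge2$.

For $\eps\in\mathcal E$ we have $0\le\Delta g_\eps(y')\le\Delta g_\eps(y)=0$. Let $(z,z')$ be in the support of an optimal coupling of $m_y$ and $m_{y'}$. By Lemma \ref{lem:comp},
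\[
g_\eps(z')-g_\eps(y')=g_\eps(z)-g_\eps(y)+d(z,z')-1\qquad(\eps\in\mathcal E).
\]
The left side lies in $[-1,1]$. If $z=y\pm e_j$ with $j\ge2$, then $\pm\eps_j$ takes both values $1$ and $-1$ on $\mathcal E$. So $d(z,z')=1$, and the left side equals $\pm\eps_j$. For every other $z$, the left side is independent of $\eps$.

Hence each of the $2k-2$ increment patterns $\pm\eps_j$, $j\ge2$, has $m_{y'}$-mass $1/(4k)$. It follows that $d_{y'}=2k$ and that each pattern occurs at exactly one neighbor. The remaining two neighbors have increments independent of $\eps$. One is $y$, with increment $-1$, and the other has increment $1$ by harmonicity. This proves the claim.

By the claim, the rule $\psi(t+e_1):=\psi(t)+e_1$ extends the chart at $x$ to the half-infinite tube $\{t_1\ge-\bar R,\ |t_j|\le\bar R\text{ for }j\ge2\}$, preserving adjacency. The extension is injective, because $g_\eps(\psi(t))=g_\eps(x)+\eps\cdot t$ for $\eps\in\mathcal E$, and $\mathcal E$ spans $\RR^k$. By Lemma \ref{lem:affine}, for every $\eps\in\{\pm1\}^k$ the function $g_\eps\circ\psi$ is affine on each cube $ne_1+\Lambda_R$, $n\ge0$. Consecutive cubes share a unit cube, so the gradient is always $\eps$.
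\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:T} and Corollary \ref{cor:T}, it remains to show that $T=2^k$ implies $G\cong\ZZ^k$. Let $x$ be the center of the fixed chart. For $t\in\ZZ^k$, start at $x$ and take $t_1$ signed steps in direction $e_1$, then $t_2$ signed steps in direction $e_2$, and so on. If the fixed chart is large enough, then Lemma \ref{lem:affine} and $k$ applications of Lemma \ref{lem:tube} show that all these walks are defined and consist of $2$-standard vertices. Let $\pi(t)$ be the endpoint.

At the end of their $j$-th stages, the walks for $t$ and $t+e_j$ differ by one step in direction $e_j$. Afterwards they take the same steps, and steps commute at a $2$-standard vertex. Hence $\pi(t+e_j)=\pi(t)+e_j$. Thus $\pi$ maps the neighbors of $t$ onto the neighbors of $\pi(t)$, and it is surjective because $G$ is connected. It is injective because $g_\eps(\pi(t))=g_\eps(x)+\eps\cdot t$ for all $\eps$. Therefore $\pi$ is an isomorphism.
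\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Optimality of the gap for $k\le2$]\label{ex:cone}
The half-line has $\theta_1=1/2$. For $k=2$, take three copies of the quadrant $\ZZ_{\ge0}^2$, with vertices $(i,a,b)$, $i\in\ZZ/3\ZZ$. Join $(i,a,0)$ to $(i+1,0,a)$ for all $a\ge0$. We obtain a $4$-regular plane graph with one triangular face, all other faces being squares. It has $|B(o,r)|=\frac32r^2+O(r)$, so $\theta_2=3/4$.

To check \eqref{eq:curv} on an edge $xy$, leave mass $1/8$ at each endpoint and move mass $3/8$ from $x$ to $y$. The two faces at $xy$ match two further neighbors of $x$ with neighbors of $y$ at distance at most $1$. The last two neighbors are at distance at most $3$. The total cost is at most $3/8+2/8+3/8=1$.
\end{example}

\begin{example}[Failure of the comparison at small radii]\label{ex:petersen}
The Petersen graph is $3$-regular with diameter $2$, so $W_1(m_x,m_y)\le\frac13+\frac26+\frac26=1$ on each edge. Its Cartesian square is $6$-regular and has nonnegative curvature by the product formula of \cite{LLY}. A ball of radius $2$ in this graph has $1+6+21=28$ vertices, whereas in $\ZZ^3$ it has $25$.
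\end{example}

\section{Existence of lattice boxes}\label{sec:box}

We now prove Theorem \ref{thm:box}. The height function $g$ is fixed throughout. The induction runs over the following objects.

\begin{defn}
Let $1\le j\le k$. A \emph{$j$-sheet} is a pair $(L,Z)$, where $L\subset V$ is convex and directed and $Z$ is a nonempty up-set of $L$, with the following properties.
\begin{enumerate}
\item[(S1)] Every cone of $L$ is $j$-large.
\item[(S2)] Every $y\in Z$ satisfies $P(y,L)\le j/k$ and has as many children as parents in $L$.
\item[(S3)] For every edge $y\to y'$ in $Z$, the restrictions of $m_y$ and $m_{y'}$ to $L$ have the same mass and admit a coupling supported on pairs $z\preceq z'$.
\end{enumerate}
\end{defn}

By Lemmas \ref{lem:comp} and \ref{lem:bus}, the pair $(V,\{\Delta g=0\})$ is a $k$-sheet. So Theorem \ref{thm:box} is the case $j=k$ of the next proposition.

\begin{prop}\label{prop:box}
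Fix $R$. There are numbers $R_j=R_j(R,k)$ such that, if $(L,Z)$ is a $j$-sheet and $B_L(x,R_j)\subset Z$, then $B_L(x,R_j)$ contains a $j$-box of side $R$.
\end{prop}

\subsection{Walls}

Let $(L,Z)$ be a $j$-sheet with $j\ge2$. By (S3), for every down-set $I$ of $L$,
\begin{equation}\label{eq:mono}
\begin{aligned}
&P(\cdot,L\setminus I)\ \text{ is nondecreasing on }Z\cap I,\\
&P(\cdot,I)\ \text{ is nonincreasing on }Z\setminus I.
\end{aligned}
\end{equation}
A \emph{wall} is a pair $(I,J)$ of down-sets $J\subset I$ of $L$ such that $I$ is directed and meets $Z$, and every cone of $I$ contains a $(j-1)$-large set of vertices of $I\setminus J$ with a parent in $J$. The model is $I=\{t_1\le0\}$, $J=\{t_1<0\}$ in $\ZZ^j$.

\begin{lem}\label{lem:first}
Let $U\subset Z$ be a nonempty finite union of cones of $L$. Then there is a wall of the form $(I,I\setminus U)$.
\end{lem}

\begin{proof}
Let $Y$ be the set of vertices of $U$ with a parent in $L\setminus U$. Sum the balance condition in (S2) over $U\cap\{g\le r\}$. The number of edges of $U$ from level $r$ to level $r+1$ equals the number of ascending edges from $L\setminus U$ into $U\cap\{g\le r\}$. By (S1), every vertex of $U$ has a child in $U$. Hence
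\[
|U\cap\{g=r\}|\le2k\,|Y\cap\{g\le r\}|.
\]
Since $U$ is $j$-large, $Y$ is $(j-1)$-large.

Consider pairs $(F,v)$, where $F$ is a down-set of $L$, $v\in F\cap U$, and $Y\cap F^v$ is $(j-1)$-large. There is such a pair with $F=L$. Choose one that maximizes $P(v,L\setminus F)$, and put $C:=F^v$.

Let $p\in C$, and take a path $v=x_0\to\cdots\to x_l=p$. Let $y\in C\setminus C^p$ be outside this path, and let $i$ be maximal with $x_i\preceq y$. Then $y$ belongs to the down-set $F_i:=F\setminus L^{x_{i+1}}$ and lies above a child $v'\in F_i$ of $x_i$. By \eqref{eq:mono},
\[
P(v',L\setminus F_i)\ge P(x_i,L\setminus F_i)>P(x_i,L\setminus F)\ge P(v,L\setminus F).
\]
By maximality, $Y\cap F_i^{v'}$ is $(j-1)$-small. There are finitely many pairs $(i,v')$, so $Y\cap(C\setminus C^p)$ is $(j-1)$-small.

It follows that any two cones of $C$ intersect, and that each meets $Y$ in a $(j-1)$-large set. The down-set $I$ of $L$ generated by $C$ has the required properties.
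\end{proof}

\begin{lem}\label{lem:next}
Let $(I,J)$ be a wall. There is a cone $C\subset Z\setminus J$ of $I$ on which
\[
P(\cdot,L\setminus I)=P(\cdot,J)=\frac1{2k}.
\]
For $y\in C$, let $\mu(y)$ be the unique neighbor of $y$ in $L\setminus I$. Then every cone of $C$ contains a vertex $y$ with $y\to\mu(y)$. Moreover, if $I'$ is the down-set of $L$ generated by $\mu(C)$, then $(I',I)$ is a wall.
\end{lem}

\begin{proof}
By \eqref{eq:mono} and directedness, there is a cone $C\subset Z\setminus J$ of $I$ on which $P(\cdot,L\setminus I)=\alpha$ and $P(\cdot,J)=\beta$ are constant. The definition of a wall gives $\beta\ge1/(2k)$. If $U$ is an up-set of $C$, then $U\cup(L\setminus I)$ is an up-set of $L$. So \eqref{eq:mono} shows that Lemma \ref{lem:degree} applies to $C$. On $C$ we have
\[
P(\cdot,C)\le\frac jk-\alpha-\beta<\frac jk.
\]
Thus $C$ is $j$-small, and $I\ne L$ by (S1). Since $L$ is directed, some ascending path in $L$ starts in $C$ and leaves $I$. Therefore $\alpha\ge1/(2k)$. As $C$ is $(j-1)$-large, Lemma \ref{lem:degree} also gives $\alpha+\beta\le1/k$. Hence $\alpha=\beta=1/(2k)$.

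Let $C'$ be any cone of $C$. Let $Y^-$ be the set of $y\in C'$ with a parent in $J$, and $Y^+$ the set of $y\in C'$ with $y\to\mu(y)$. Summing the balance condition over $C'\cap\{g\le r\}$ gives
\[
|Y^-\cap\{g\le r\}|\le|Y^+\cap\{g\le r\}|+2k\,|C'\cap\{g=r\}|.
\]
Since $C'$ is $j$-small, every interval $[r,2r]$ contains a level at which the last term is $O(r^{j-2})$. The set $Y^-$ is $(j-1)$-large, and hence so is $Y^+$.

For an edge $y\to y'$ in $C$, the coupling in (S3) pairs $\mu(y)$ with a vertex above it. That vertex lies in $L\setminus I$, so it is $\mu(y')$. Thus $\mu$ preserves the order, and $I'$ is directed. Since $Y^+\ne\emptyset$ for every $C'$, the set $I'$ contains $I$ and meets $Z$. Finally, each cone of $I'$ contains $\mu(Y^+)$ for some $C'$. This is a $(j-1)$-large set of vertices of $I'\setminus I$ with a parent in $I$.
\end{proof}

\subsection{Induction on the dimension}

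\begin{proof}[Proof of Proposition \ref{prop:box}]
For $j=1$ we take $R_1=R$, since every vertex of $L$ has a child in $L$. Let $j\ge2$. Put $R_j:=R^*(R_{j-1}+R+1,k)$, with $R^*$ from Lemma \ref{lem:hole}, and assume $\mathcal B:=B_L(x,R_j)\subset Z$.

\smallskip
\noindent\underline{Step 1: a coordinate function.}
Let $U$ be the up-set of $L$ generated by $\mathcal B$. Lemmas \ref{lem:first} and \ref{lem:next} give down-sets
\[
I_{-1}=I_0\setminus U\subset I_0\subset I_1\subset\cdots
\]
such that each $(I_t,I_{t-1})$, $t\ge0$, is a wall. Put $L_t:=I_t\setminus I_{t-1}$, which is convex and directed.

Let $y\in Z\cap L_t$. There is an ascending path in $L_t$ from $y$ to a vertex $y'$ of the cone provided by Lemma \ref{lem:next}. Hence \eqref{eq:mono} gives
\begin{equation}\label{eq:updown}
P(y,L\setminus I_t)\le\frac1{2k}\le P(y,I_{t-1}).
\end{equation}
Following the couplings of (S3) along this path, we see that every neighbor of $y$ in $L$ lies below a vertex of $B_L(y',1)\subset I_{t+1}$. Thus
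\begin{equation}\label{eq:lip}
N(y)\cap L\subset I_{t+1}.
\end{equation}
The down-set $I_0$ meets $U$, so it meets $\mathcal B$. Also, $\mathcal B$ is connected and disjoint from $I_{-1}$. By \eqref{eq:lip}, each $y\in\mathcal B$ therefore lies in $L_{c(y)}$ for a unique $c(y)\ge0$, and $c$ changes by at most $1$ along edges of $\mathcal B$.

\smallskip
\noindent\underline{Step 2: a ball with equality in \eqref{eq:updown}.}
For $y\in Z\cap L_t$, let $a^+(y)$ and $a^-(y)$ be the numbers of its neighbors in $L\setminus I_t$ and in $I_{t-1}$, respectively. By \eqref{eq:updown}, we have $a^+(y)\le1\le a^-(y)$. Put
\[
Z_t:=\{y\in Z\cap L_t\;;\;a^+(y)=a^-(y)=1\}.
\]
These are exactly the vertices with equality throughout \eqref{eq:updown}. So $Z_t$ is an up-set of $L_t$ by \eqref{eq:mono}.

For $r<R_j$, the internal edges cancel in the sum of $a^--a^+$ over $B_L(x,r)$. Hence this ball contains at most $2k|S_L(x,r)|$ vertices outside $\bigcup_tZ_t$. By Lemma \ref{lem:hole}, there is $x'$ with
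\begin{equation}\label{eq:good}
B_L(x',R_{j-1}+R+1)\subset\mathcal B\cap\bigcup_{t\ge0}Z_t.
\end{equation}

\smallskip
\noindent\underline{Step 3: adjacent layers are parallel.}
For $y\in Z_t$, let $\mu(y)\in L_{t+1}$ and $\nu(y)\in I_{t-1}$ be its two neighbors in $L\setminus L_t$. By (S3), both maps preserve the order on $Z_t$, as in the proof of Lemma \ref{lem:next}. We claim that if $y\in Z_t$ and $\mu(y)\in Z_{t+1}$, then
\begin{equation}\label{eq:par}
y\to\mu(y),\qquad\text{and}\qquad\mu(y)\to\mu(y')\ \text{ whenever }y\to y'\in L_t.
\end{equation}

Let $y\to y'\in L_t$. Then $\mu(y)\preceq\mu(y')$, so $\mu(y')\in Z_{t+1}$. These two vertices are distinct, since $\nu$ sends them to $y$ and $y'$. If $\mu(y)\preceq z\preceq\mu(y')$, then $z\in Z_{t+1}$ and $y\preceq\nu(z)\preceq y'$. So $\nu(z)\in\{y,y'\}$, which forces $z\in\{\mu(y),\mu(y')\}$. This proves the second assertion of \eqref{eq:par}.

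Iterating it, we see that $g\circ\mu-g$ is constant on the cone $L_t^y$. By Lemma \ref{lem:next}, its value is $1$. This proves the first assertion.

\smallskip
\noindent\underline{Step 4: construction of the box.}
For $t\ge1$, put
\[
Z_t':=\{y\in Z_t\;;\;\mu(y)\in Z_{t+1},\ \nu(y)\in Z_{t-1}\}.
\]
This is an up-set of $L_t$. By \eqref{eq:good}, every $y\in B_L(x',R_{j-1}+R)$ has $c(y)\ge1$ and belongs to $Z'_{c(y)}$.

We check that $(L_t,Z'_t)$ is a $(j-1)$-sheet for $t:=c(x')$. Property (S1) follows from the definition of a wall. By \eqref{eq:par}, the two neighbors of $y\in Z_t'$ in $L\setminus L_t$ are one parent and one child, each of probability $1/(2k)$. This gives (S2). Along an edge $y\to y'$ of $Z_t'$, the up-set $L\setminus I_t$ has the same mass under $m_y$ and $m_{y'}$, and so does the down-set $I_{t-1}$. An ordered coupling must therefore match each of these sets with itself. It restricts to $L_t$, which gives (S3).

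By induction, $B_{L_t}(x',R_{j-1})$ contains a $(j-1)$-box $\psi$ of side $R$. Define
\[
\Psi(u,s):=\mu^s(\psi(u))\qquad(0\le s\le R).
\]
These vertices lie in $B_L(x',R_{j-1}+R)\subset\mathcal B$. By \eqref{eq:par}, $\Psi$ sends every positively oriented lattice edge to an ascending edge. It is injective, because $c(\Psi(u,s))=t+s$ and $\nu^s(\Psi(u,s))=\psi(u)$. Thus $\Psi$ is a $j$-box of side $R$.
\end{proof}

\section{Concluding Remark}

Theorem \ref{thm:main} settles the asymptotic Bishop inequality and its rigidity for every even degree bound. We do not know the optimal gap for $k\ge3$. For the odd degree bound $2k+1$, the Cartesian product of $\ZZ^k$ with an edge suggests the leading constant $2^{k+1}/k!$. Our proof does not cover this case, since the equality in Lemma \ref{lem:next} uses the whole available degree. We also make no claim about the relative form of Ollivier's problem, namely volume doubling for graphs with infinitely many triangles.

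\end{document}
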